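\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\ii}{\mathrm{i}}

\title[Hearing orbifold singularities]{Hearing the Singularities of Einstein and K\"ahler Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J53, Secondary 58J35, 53C25, 57R18.}
\keywords{Orbifolds, Hodge Laplacian, heat invariants, Einstein metrics, K\"ahler metrics}

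\begin{document}

\begin{abstract}
We prove that the spectra of the Hodge Laplacians distinguish every closed Einstein manifold from every Riemannian orbifold with singular points, and that the spectra on $(p,q)$-forms decide whether a compact K\"ahler orbifold is a manifold. For these metrics, this removes the bound on the codimension of the singular set in work of Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope, at the cost of using forms of all degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Riemannian orbifold} is a space $X$ which is locally the quotient of a Riemannian manifold by a finite group of isometries. The points with non-trivial isotropy group form the \emph{singular set} $X_\sing$. If $X$ is closed, then the Hodge Laplacian $\Delta_p$ on $p$-forms has discrete spectrum, called the \emph{$p$-spectrum} of $X$. If $X$ is K\"ahler, then this operator splits into Laplacians $\Delta_{p,q}$ according to the bidegree, and one also has the \emph{$(p,q)$-spectra}.

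A basic problem in the spectral geometry of orbifolds is whether such data reveal the presence of singular points, see \cite{GR03, DGGW08, Part1, Part2}. One degree alone need not suffice: Gordon--Rossetti \cite{GR03} found singular orbifolds with the same middle degree spectrum as a manifold, and by \cite{Part2} this can happen in all odd degrees simultaneously. This leads to the question, raised in the title of \cite{Part1}, whether the Hodge spectra taken together distinguish orbifolds from manifolds. The answer is known to be positive when the singular set is large:

\begin{thm*}\emph{(Gittins et al.\ \cite{Part1})}
A closed Riemannian orbifold whose singular set has codimension at most three cannot have both the same $0$-spectrum and the same $1$-spectrum as a closed Riemannian manifold.
\end{thm*}

Singular sets of odd codimension are detected by the $0$-spectrum, because they change the powers of $t$ that occur in the heat trace \cite[Thm.\ 5.1]{DGGW08}. A singular set of codimension $2k$, however, first shows up in the $k$-th heat coefficient. There it is added to a curvature integral that becomes intractable as $k$ grows. Our aim is to separate these two contributions, for every $k$, for Einstein metrics and for K\"ahler metrics:

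\begin{thm}\label{thm-main}
Let $M$ be a closed Riemannian manifold and let $X$ be a closed Riemannian orbifold. Then $X$ has no singular points in each of the following cases:
\begin{enumerate}
\item $M$ is Einstein, and $X$ and $M$ have the same $p$-spectrum for all $p$.
\item $M$ and $X$ are K\"ahler and have the same $(p,q)$-spectrum for all $p,q$.
\end{enumerate}
\end{thm}

In (1), nothing is assumed about the metric of $X$. The statement covers, for instance, all irreducible locally symmetric manifolds and all Ricci-flat manifolds. In (2), there is no condition on the curvature. We do not settle the question of \cite{Part1} for arbitrary Riemannian metrics.

Theorem \ref{thm-main} comes from an explicit smoothness criterion. Let $m=\dim X$ and, in the K\"ahler case, let $n=m/2$. As $t\to 0$, write
\[
\Tr e^{-t\Delta_p}\sim\sum_{d\le m}a^p_d\,t^{-d/2},\qquad
\Tr e^{-t\Delta_{p,q}}\sim\sum_{j\le n}a^{p,q}_j\,t^{-j},
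\]
and form the generating functions
\[
F_d=\sum_p(-1)^p e^{(\frac m2-p)\xi}a^p_d,\qquad
G_j=\sum_{p,q}(-1)^{p+q}e^{(\frac n2-p)\xi+(\frac n2-q)\eta}a^{p,q}_j,
\]
where $F_d=0$ for $d>m$. We use square brackets for Taylor coefficients. Given $\lambda\in\mathbb R$, put
\begin{align*}
\delta_d&=[\xi^{d+2}]F_d-\frac m{24}[\xi^d]F_d-\frac{\lambda(d+2)}{12}[\xi^{d+2}]F_{d+2},\\
\kappa_j&=[\xi^{j+2}\eta^j]G_j+[\xi^{j+1}\eta^{j+1}]G_j-\frac n{24}[\xi^j\eta^j]G_j.
\end{align*}
We say that $(X,g)$ satisfies $(E_\lambda)$ if $\Ric=\lambda g+\Hess f$ for some smooth function $f$, or if $X$ is K\"ahler and its Ricci form is cohomologous to $\lambda$ times the K\"ahler form.

\begin{thm}\label{thm-inequalities}
Let $X$ be a closed Riemannian orbifold of dimension $m$.
\begin{enumerate}
\item Suppose that $X$ satisfies $(E_\lambda)$. Let $0\le d<m$ be such that $\delta_i=0$ for all $d<i<m$. Then $\dim X_\sing\le d$ and
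\[
\delta_d\ \ge\ \frac{m-d}{24\,(4\pi)^{d/2}}\,\vol_d(X_\sing).
\]
Moreover, $\delta_d=0$ if and only if $\dim X_\sing<d$.
\item Suppose that $X$ is K\"ahler. Let $0\le j<n$ be such that $\kappa_i=0$ for all $j<i<n$. Then $\dim_{\mathbb C}X_\sing\le j$ and
\[
\kappa_j\ \ge\ \frac{n-j}{24\,(4\pi)^{j}}\,\vol_{2j}(X_\sing).
\]
Moreover, $\kappa_j=0$ if and only if $\dim_{\mathbb C}X_\sing<j$.
\end{enumerate}
\end{thm}

Thus, within each of these classes, the spectra determine the dimension of the singular set and bound its volume. Besides Einstein metrics, part (1) applies to gradient Ricci solitons and to all K\"ahler metrics on Calabi--Yau orbifolds.

Earlier results in high even codimension need a relation between the two spaces. For example, Sutton \cite{Sut10} assumes that they have isospectral finite covers, and Gordon--Rossetti \cite{GR03} assume a common homogeneous cover. Our proof rests on the cancellations in alternating sums of heat coefficients found by Patodi \cite{Pat71}. On a manifold, the first terms that survive are the Lipschitz--Killing curvatures, see Donnelly \cite{Don75}; related weighted sums are studied by \'Alvarez L\'opez--Gilkey \cite{AG20}. Using Getzler's filtration \cite{Get86}, we compute the \emph{next} term and find that it is governed by the Ricci tensor. For the constant term of the heat trace on a K\"ahler manifold, the resulting identity is closely related to formulae of Libgober--Wood \cite{LW90}, Salamon \cite{Sal96} and Bismut--Gillet--Soul\'e \cite{BGS88}. The scheme of excluding quotient singularities one codimension at a time, through a chain of inequalities with positive local corrections, is the one M\"uller \cite[Thm.\ 1.2]{Mul26} uses for the Chern numbers of minimal varieties.

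All orbifolds are connected and effective, but not necessarily orientable, and $\dim\emptyset=-\infty$. Tensors are written in local orthonormal frames, and repeated indices are summed. The curvature tensor $R$ of the unit sphere is $\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$, we have $\Ric_{jl}=R_{ijil}$, and $S$ is the scalar curvature.

\section{Heat invariants}\label{sec-heat}

We collect here the facts about heat kernels that we need. Consider an operator $\nabla^*\nabla-E$ on a vector bundle over an $m$-dimensional Riemannian manifold, where $\nabla$ has curvature $\Omega$ and $E$ is an endomorphism. On the diagonal, its heat kernel has an expansion $(4\pi t)^{-m/2}\sum_k t^ku_k$. By \cite{Gil75}, see also \cite[Ch.\ 4]{Gil95}, $u_k$ is a linear combination of complete contractions of ordered products of covariant derivatives of $R$, $\Omega$ and $E$. Each product has weight $2k$, where $R,\Omega,E$ have weight two and $\nabla$ has weight one, and the coefficients do not depend on the bundle. We will use the following four coefficients:
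\begin{equation}\label{eq-gilkey}
\tfrac16S\ \text{ in }u_1,\qquad
\tfrac16E_{;ii}\text{ and }\tfrac1{12}\Omega_{ij}\Omega_{ij}\ \text{ in }u_2,\qquad
\tfrac1{12}E_{;i}E_{;i}\ \text{ in }u_3.
\end{equation}

\begin{ex}\label{ex-patodi}
Take the Hodge Laplacian and put $v=2\sinh(\xi/2)$. By Patodi's formulae \cite{Pat70}, for $k=0,1,2$ and $m\ge 2k$, the sum $\sum_p(-1)^pe^{(\frac m2-p)\xi}\tr(u_k|\Lambda^p)$ equals, respectively,
\[
v^m,\qquad S\,v^{m-2}\big(1+\tfrac16v^2\big),\qquad v^{m-4}\big(w_0+w_1v^2+w_2v^4\big),
\]
where
\begin{gather*}
w_0=\tfrac12\big(S^2-4|\Ric|^2+|R|^2\big),\qquad
w_1=\tfrac1{12}\big(2S^2-6|\Ric|^2+|R|^2\big),\\
w_2=\tfrac1{360}\big(5S^2-2|\Ric|^2+2|R|^2\big).
\end{gather*}
In particular,
\begin{equation}\label{eq-quadratic}
S^2=-\tfrac53w_0+6w_1+60w_2,\qquad |\Ric|^2=\tfrac16w_0-3w_1+30w_2.
\end{equation}
\end{ex}

Now let $X$ be a closed Riemannian orbifold, stratified by isotropy type. For a singular stratum $\Sigma$, let $\Gamma_\Sigma\subset \mathrm O(m)$ be its isotropy group, and for $\gamma\in\Gamma_\Sigma$ let $\gamma^\perp$ be the action of $\gamma$ normal to $\Sigma$. If $\dim\Sigma=\dim X_\sing$ and $\gamma\ne1$, then $1$ is not an eigenvalue of $\gamma^\perp$, so that $\det(1-\gamma^\perp)>0$.

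\begin{thm}\label{thm-heat}\emph{(\cite{Don76}, \cite{DGGW08}, \cite[Thm.\ 3.15]{Part1})}
As $t\to0$,
\[
\Tr e^{-t\Delta_p}\sim\sum_{k\ge0}t^k\bigg(\frac{1}{(4\pi t)^{m/2}}\int_X\tr(u_k|\Lambda^p)
+\sum_\Sigma\frac{b^p_k(\Sigma)}{(4\pi t)^{(\dim\Sigma)/2}}\bigg)
\]
for certain numbers $b_k^p(\Sigma)$. If $\dim\Sigma=\dim X_\sing$, then
\[
b^p_0(\Sigma)=\frac{\vol(\Sigma)}{\#\Gamma_\Sigma}\sum_{1\neq\gamma\in\Gamma_\Sigma}\frac{\tr(\gamma|\Lambda^p)}{\det(1-\gamma^\perp)}.
\]
\end{thm}

If $X$ is K\"ahler, the same holds with $\Delta_{p,q}$ and $\Lambda^{p,q}$ in place of $\Delta_p$ and $\Lambda^p$. Indeed, the expansion is obtained by summing the local parametrix over the group of each chart and integrating the trace. The parametrix and the groups preserve the bidegree, so one may take the trace over $\Lambda^{p,q}$ throughout.

We write $F_d^\reg$ and $G_j^\reg$ for the parts of $F_d$ and $G_j$ that come from the integrals over $X$. Thus $F_d=F_d^\reg$ for $d>\dim X_\sing$, and $G_j=G_j^\reg$ for $j>\dim_{\mathbb C}X_\sing$.

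\section{Proof of main results}

Both theorems depend on the following Lemma, which says that the curvature integrals contribute nothing to $\delta_d$ and $\kappa_j$.

\begin{lem}\label{lem-key}
Let $X$ be a closed Riemannian orbifold of dimension $m$.
\begin{enumerate}
\item If $X$ satisfies $(E_\lambda)$, then there are numbers $e_d$ such that, for all $d\ge0$,
\[
F_d^\reg=e_d\,\xi^d+\Big(\frac m{24}e_d+\frac{\lambda(d+2)}{12}e_{d+2}\Big)\xi^{d+2}+O(\xi^{d+3}).
\]
\item If $X$ is K\"ahler and $0\le j\le n$, then there are numbers $g_j,g_j'$ such that, up to terms of degree at least $2j+3$,
\[
G_j^\reg=(\xi\eta)^j\Big(g_j+\frac n{24}\,g_j\,(\xi^2+\eta^2)+g_j'\,(\xi^2-\xi\eta+\eta^2)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Steps 1 to 4 lead to a formula, \eqref{eq-master}, which holds for every metric. Steps 5 and 6 evaluate it in the two cases.

\medskip\noindent\emph{Step 1: Symbols.}
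Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication on $\Lambda=\Lambda^\bullet T^*X\otimes\mathbb C$. The $2m$ operators
\[
\hat\alpha_i=\varepsilon_i+\iota_i,\qquad \hat\beta_i=\ii(\varepsilon_i-\iota_i)
\]
anticommute with each other and have square one. Consider the exterior algebra on generators $(\theta_1,\dots,\theta_{2m})=(\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m)$. Replacing the generators in each monomial $\theta_I$ by these operators gives a linear isomorphism $Y\mapsto\hat Y$ onto $\operatorname{End}\Lambda$, compatible with $\nabla$. We call $Y$ the \emph{symbol} of $\hat Y$ and put
\[
B(Y)=\Str\hat Y=\sum_p(-1)^p\tr(\hat Y|\Lambda^p).
\]
The functional $B$ vanishes in degrees less than $2m$. Hence it vanishes on derivatives $\partial_aY=\partial Y/\partial\theta_a$, and it is invariant under linear substitutions of the generators of determinant one.

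For a matrix $C$ with symmetric part $C'$ and skew part $C''$, the operator $C_{ij}\varepsilon_i\iota_j-\frac12\tr C$ has symbol
\[
h(C)=\tfrac{\ii}2C'_{ij}\alpha_i\beta_j+\tfrac14C''_{ij}(\alpha_i\alpha_j+\beta_i\beta_j).
\]
Set
\begin{gather*}
U_{ij}=R_{ijkl}\alpha_k\alpha_l,\qquad V_{ij}=R_{ijkl}\beta_k\beta_l,\qquad P_{ik}=R_{ijkl}\alpha_j\beta_l,\\
\rho=\tfrac18R_{ijkl}\alpha_i\alpha_j\beta_k\beta_l,
\end{gather*}
and abbreviate $|U|^2=U_{ij}U_{ij}$, and so on. The curvature $\Omega_{ij}$ of $\Lambda$ has symbol $\frac14(U_{ij}+V_{ij})$. By the Weitzenb\"ock formula, $\Delta=\nabla^*\nabla-E$ with $E=\hat\rho-S/4$.

Let $A=s\cdot\id+rJ$, where $s,r$ are formal variables. If $X$ is K\"ahler, $J$ denotes the parallel skew endomorphism equal to $1$ on $\Lambda^{1,0}$ and to $-1$ on $\Lambda^{0,1}$. Otherwise we set $r=0$. Define
\[
\Phi=\sum_kt^k\int_X\Str\big(e^{\hat h(A)}u_k\big),\qquad H=h(A)+t\rho.
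\]
Then
\begin{equation}\label{eq-phi}
\frac{\Phi}{(4\pi t)^{m/2}}=
\begin{cases}
\sum_dF_d^\reg\,t^{-d/2}&\text{if }(s,r)=(-\xi,0),\\[2pt]
\sum_jG_j^\reg\,t^{-j}&\text{if }(s,r)=-\frac12(\xi+\eta,\ \xi-\eta).
\end{cases}
\end{equation}

Give $t^ks^ar^b\theta_I$ the \emph{order} $2k+a+b-\frac12|I|$, so that $H$ has order zero. We write $\equiv$ for equality modulo terms of order at least three. After applying $B$, this means equality modulo monomials $t^ks^ar^b$ with $2k+a+b\ge m+3$, which is exactly the accuracy claimed in the Lemma. By Wick's formula, the symbol of a product of operators is the sum over all ways of applying contractions $\partial_a\otimes\partial_a$ between the symbols of distinct factors. Each contraction raises the order by one.

\medskip\noindent\emph{Step 2: The terms of order at most two.}
Consider a monomial in $t^ku_k$ with $a$ factors $R$, $b$ factors $\Omega$, $e$ factors $E$ and $l$ derivatives. Then $l$ is even and $k=a+b+e+l/2$, so the order is at least
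\[
2k-b-2e=2a+b+l.
\]
Since $\Omega_{ii}=0$, only two kinds of monomials matter. The first are the powers of $E$, which add up to $e^{tE}$. The second consist of undifferentiated factors $E$ together with one of the four expressions in \eqref{eq-gilkey}. These have order at least two, so that we may permute their factors and replace $E$ by $\hat\rho$. Their coefficients can therefore be read off from the case of a line bundle. In that case, adding a constant $c$ to $E$ multiplies the heat kernel by $e^{tc}$, so $\sum t^ku_k$ is $e^{tE}$ times a series free of undifferentiated $E$. Thus \eqref{eq-gilkey} gives
\[
\sum_kt^ku_k\equiv e^{tE}\Big(1+\frac t6S+\frac{t^2}{12}\Omega_{ij}\Omega_{ij}+\frac{t^2}6\hat\rho_{;ii}+\frac{t^3}{12}\hat\rho_{;i}\hat\rho_{;i}\Big).
\]

The operator $\hat h(A)$ is a scalar on forms of fixed (bi)degree, so it commutes with $E$. Hence $e^{\hat h(A)}e^{tE}=e^{-tS/4}\exp\hat H$. Let $\sigma$ be the symbol of $\exp\hat H$, and write $H_a=\partial_aH$ and $H_{ab}=\partial_b\partial_aH$. We apply Wick's formula to the powers of $\hat H$. Two factors which are joined by a single contraction, and to nothing else, give $H_aH_a=0$, as $H_a$ is odd. With at most two contractions there remain a double contraction between two factors and a chain through three factors. Therefore
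\[
\sigma\equiv e^H\big(1+c_1H_{ab}H_{ab}+c_2H_{ab}H_aH_b\big),
\]
where $c_1,c_2$ are independent of $m$ and $H$. Since $\partial_aH_{ab}=0$ and $\partial_aH_b=-H_{ab}$, the identity $B(\partial_a(e^HH_{ab}H_b))=0$ reads $B(e^HH_{ab}H_aH_b)=B(e^HH_{ab}H_{ab})$. So only $c_1+c_2$ is relevant. To find it, take $m=1$ and $H=\frac{\ii}2s\,\alpha_1\beta_1$. Then $B(e^H)=-s$, $H_{ab}H_{ab}=-s^2/2$ and $B(\sigma)=-2\sinh(s/2)$, whence $c_1+c_2=-\frac1{12}$.

Write $Y\simeq Y'$ if $\int_XB(e^HY)=\int_XB(e^HY')$. As $\nabla_ie^H=t\rho_{;i}e^H$, the divergence theorem gives $t\rho_{;i}\rho_{;i}\simeq-\rho_{;ii}$. Altogether, $\Phi\equiv\int_XB(e^H(1+Q))$, where
\[
Q=-\frac1{12}H_{ab}H_{ab}-\frac t{12}S+\frac{t^2}{192}|U+V|^2+\frac{t^2}{12}\rho_{;ii}.
\]

\medskip\noindent\emph{Step 3: The quadratic curvature terms.}
The second derivatives of $H$ are
\begin{gather*}
H_{\alpha_i\alpha_j}=\frac r2J_{ij}+\frac t4V_{ij},\qquad
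H_{\beta_i\beta_j}=\frac r2J_{ij}+\frac t4U_{ij},\\
H_{\alpha_i\beta_k}=-H_{\beta_k\alpha_i}=\frac{\ii s}2\delta_{ik}-\frac t2P_{ik}.
\end{gather*}
Consequently,
\begin{align*}
H_{ab}H_{ab}={}&-\frac12\tr A^2+\frac{rt}4J_{ij}(U_{ij}+V_{ij})-\ii st\,P_{ii}\\
&+\frac{t^2}{16}\big(|U|^2+|V|^2\big)+\frac{t^2}2|P|^2.
\end{align*}
The terms $|U|^2$ and $|V|^2$ drop out of $Q$, and we are left with
\begin{equation}\label{eq-Q}
\begin{split}
Q={}&\frac{\tr A^2}{24}+\frac t{12}\Big(-S+\ii sP_{ii}-\frac r4J_{ij}(U_{ij}+V_{ij})\Big)\\
&+\frac{t^2}{96}\Big(8\rho_{;ii}+U_{ij}V_{ij}-4|P|^2\Big).
\end{split}
\end{equation}
Put $b_{ijkl}=R_{piqj}R_{pkql}$. By \cite[Lem.\ 7.2]{Ham82}, every Riemannian metric satisfies
\begin{align*}
&\nabla_p\nabla_pR_{ijkl}+2(b_{ijkl}-b_{ijlk}-b_{iljk}+b_{ikjl})\\
&\qquad=\nabla_i\nabla_k\Ric_{jl}-\nabla_i\nabla_l\Ric_{jk}-\nabla_j\nabla_k\Ric_{il}+\nabla_j\nabla_l\Ric_{ik}\\
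&\qquad\quad+\Ric_{pi}R_{pjkl}+\Ric_{pj}R_{ipkl}.
\end{align*}
Multiply this by $\alpha_i\alpha_j\beta_k\beta_l$. The first Bianchi identity gives $R_{piqj}\alpha_i\alpha_j=\frac12U_{pq}$, and likewise for $\beta$ and $V$. So $b_{ijkl}$ and $-b_{ijlk}$ each yield $\frac14U_{ij}V_{ij}$, while $b_{ikjl}$ and $-b_{iljk}$ each yield $-|P|^2$. The left hand side thus becomes the last bracket of \eqref{eq-Q}:
\begin{equation}\label{eq-cancel}
\begin{split}
&8\rho_{;ii}+U_{ij}V_{ij}-4|P|^2\\
&\qquad=\big(4\nabla_i\nabla_k\Ric_{jl}+2\Ric_{pi}R_{pjkl}\big)\alpha_i\alpha_j\beta_k\beta_l.
\end{split}
\end{equation}

\medskip\noindent\emph{Step 4: The Ricci terms.}
The second Bianchi identity says that $\alpha_i\rho_{;i}=0$. Hence $B(e^H\alpha_i\nabla_iY)$ is a divergence for every field of symbols $Y$, that is,
\begin{equation}\label{eq-exact}
\alpha_i\nabla_iY\simeq0.
\end{equation}
This disposes of the first term on the right of \eqref{eq-cancel}. The second term equals $8D\rho$, where $D$ is the even derivation with $D\alpha_p=\Ric_{pi}\alpha_i$ and $D\beta_p=0$. In top degree, $D$ acts by its trace $S$. Applying this to $e^H$, we obtain $DH\simeq S$, or equivalently $tD\rho\simeq S-Dh(A)$. So \eqref{eq-Q} becomes
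\[
Q\simeq\frac{\tr A^2}{24}+\frac t{12}\Big(\ii sP_{ii}-\frac r4J_{ij}(U_{ij}+V_{ij})-Dh(A)\Big).
\]
Here $\ii P_{ii}=2h(\Ric)$. If $X$ is K\"ahler, the matrix $K=\Ric\circ J$ is skew and $J_{ij}R_{ijkl}=2K_{kl}$. Moreover, $Dh(A)=s\,h(\Ric)+\frac r2K_{ij}\alpha_i\alpha_j$. The bracket therefore equals
\[
s\,h(\Ric)-rK_{ij}\big(\alpha_i\alpha_j+\tfrac12\beta_i\beta_j\big).
\]
The substitution $(\alpha,\beta)\mapsto(\beta,-\alpha)$ preserves both $H$ and $B$, so that $K_{ij}\alpha_i\alpha_j\simeq K_{ij}\beta_i\beta_j\simeq2h(K)$. We arrive at
\begin{equation}\label{eq-master}
\Phi\equiv\int_XB\bigg(e^H\Big(1+\frac{\tr A^2}{24}+\frac t{12}\,h\big(\Ric\circ(s-3rJ)\big)\Big)\bigg).
\end{equation}

\medskip\noindent\emph{Step 5: Proof of (1).}
Take $(s,r)=(-\xi,0)$. We claim that $h(\Ric)\simeq\lambda h(\id)$. By \eqref{eq-exact}, $h(\Hess f)\simeq0$ for every function $f$, which settles the first case of $(E_\lambda)$. In the second case, the $\partial\bar\partial$-lemma shows that $\Ric-\lambda g$ is the average of some $\Hess f$ and its transform under the complex structure. The complex structure, acting simultaneously on $\alpha$ and $\beta$, preserves $H$ and $B$, and the claim follows again.

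For degree reasons we may define $e_d$, $d\ge0$, by
\[
(4\pi t)^{-m/2}\int_XB(e^H)=\sum_{d\ge0}e_d\,\xi^dt^{-d/2}.
\]
Since $h(A)e^H=\xi\partial_\xi e^H$, the right hand side of \eqref{eq-master}, divided by $(4\pi t)^{m/2}$, equals
\[
\Big(1+\frac m{24}\xi^2+\frac{\lambda t}{12}\,\xi\partial_\xi\Big)\sum_{d\ge0}e_d\,\xi^dt^{-d/2}.
\]
Comparison with \eqref{eq-phi} proves (1).

\medskip\noindent\emph{Step 6: Proof of (2).}
Regard $\alpha$ and $\beta$ as vectors, and decompose them as $\alpha^++\alpha^-$ and $\beta^++\beta^-$ according to the eigenvalues $\pm1$ of $J$. Both eigenspaces are isotropic for the complex bilinear extension $\langle\cdot,\cdot\rangle$ of the metric. For a $2\times2$ matrix $Z$ and a symmetric endomorphism $C$ commuting with $J$, put
\[
h_Z(C)=\sum_{\mu,\nu\in\{\alpha,\beta\}}Z_{\mu\nu}\langle\mu^+,C\nu^-\rangle.
\]
From the definition of $h$ we get
\[
h\big(C\circ(s+rJ)\big)=h_{Z(s,r)}(C),\qquad
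Z(s,r)=\frac12\begin{pmatrix}-r&\ii s\\-\ii s&-r\end{pmatrix}.
\]
Let $\mathrm{SL}_2\times\mathrm{SL}_2$ act through its first factor on the pair $(\alpha^+,\beta^+)$ and through its second factor on the pair $(\alpha^-,\beta^-)$. This action preserves $B$. It also preserves $\rho$. Indeed, in a complex frame,
\[
\rho=-\tfrac12R_{a\bar bc\bar d}\,\alpha^a\beta^c\,\alpha^{\bar b}\beta^{\bar d}.
\]
The K\"ahler curvature tensor is symmetric in $a,c$ and in $\bar b,\bar d$, and the expression $\alpha^a\beta^c+\alpha^c\beta^a=\alpha^a\beta^c-\beta^a\alpha^c$ is invariant, as is its barred analogue. It follows that
\begin{equation}\label{eq-invariants}
\int_XB\big(h_Z(\id)^{2j}\rho^{n-j}\big),\qquad
\int_XB\big(h_W(\Ric)\,h_Z(\id)^{2j+1}\rho^{n-j-1}\big)
\end{equation}
are invariant polynomials in the matrices $Z$ and $W$; the second is read as zero if $j=n$. The group acts on $2\times2$ matrices as the special orthogonal group of the quadratic form $\det$. By the first fundamental theorem for $\mathrm{SO}_4$, the invariants of two matrices are generated by $\det Z$, $\det W$ and the polarisation $\det(Z,W)$. Counting degrees, we see that the polynomials \eqref{eq-invariants} are constant multiples of $(\det Z)^j$ and $(\det Z)^j\det(Z,W)$, respectively.

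Now take $(s,r)=-\frac12(\xi+\eta,\xi-\eta)$, $Z=Z(s,r)$ and $W=Z(s,-3r)$. Up to numerical factors, the coefficient of $t^{n-j}$ in \eqref{eq-master} is the first integral in \eqref{eq-invariants} times $1+\frac1{24}\tr A^2$, plus the second integral. Finally, $\tr A^2=n(\xi^2+\eta^2)$, and
\[
-4\det Z=s^2-r^2=\xi\eta,\qquad -4\det(Z,W)=s^2+3r^2=\xi^2-\xi\eta+\eta^2.
\]
In view of \eqref{eq-phi}, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inequalities}]
By Lemma \ref{lem-key}, the expressions defining $\delta_d$ and $\kappa_j$ vanish on the regular parts. So $\delta_d=0$ for $d>\dim X_\sing$, and $\kappa_j=0$ for $j>\dim_{\mathbb C}X_\sing$. It remains to prove the two inequalities for $d=\dim X_\sing$ and $j=\dim_{\mathbb C}X_\sing$. Their right hand sides are then positive, and all other assertions follow.

For $\mu\ne1$ on the unit circle, write $\frac{1+\mu}{1-\mu}=\ii\tau$ with $\tau\in\mathbb R$. Given $c$ such numbers $\mu_1,\dots,\mu_c$, put $T_1=\sum\tau_l$ and $T_2=\sum\tau_l^2$. Then
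\begin{equation}\label{eq-product}
\begin{split}
\varphi(\xi)&:=\prod_{l=1}^c\frac{e^{\xi/2}-\mu_le^{-\xi/2}}{1-\mu_l}
=\prod_{l=1}^c\Big(\cosh\frac\xi2+\ii\tau_l\sinh\frac\xi2\Big)\\
&\phantom{:}=1+\frac{\ii T_1}2\,\xi+\frac{c+T_2-T_1^2}8\,\xi^2+O(\xi^3).
\end{split}
\end{equation}

For (1), let $c=m-d$ and recall that $v=2\sinh(\xi/2)$. We have $\sum_p(-z)^p\tr(\gamma|\Lambda^p)=\det(1-z\gamma)$. Hence Theorem \ref{thm-heat} gives $F_{d+2}=F_{d+2}^\reg$ and
\begin{equation}\label{eq-singular}
F_d-F_d^\reg=\frac1{(4\pi)^{d/2}}\sum_{\dim\Sigma=d}\frac{\vol(\Sigma)}{\#\Gamma_\Sigma}\sum_{1\ne\gamma\in\Gamma_\Sigma}v^d\varphi_\gamma(\xi),
\end{equation}
where $\varphi_\gamma$ is the product \eqref{eq-product} over the eigenvalues of $\gamma^\perp$. These are stable under conjugation, so $T_1=0$. As $v^d=\xi^d(1+\frac d{24}\xi^2+\cdots)$, the term $v^d\varphi_\gamma$ contributes
\[
\frac d{24}+\frac{c+T_2}8-\frac m{24}=\frac c{12}+\frac{T_2}8\ \ge\ \frac c{12}
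\]
to $\delta_d$, before multiplication by its weight in \eqref{eq-singular}. The inequality follows because $(\#\Gamma_\Sigma-1)/\#\Gamma_\Sigma\ge\frac12$.

For (2), let $c=n-j$. In the same way, $G_j-G_j^\reg$ is given by \eqref{eq-singular} with $d=2j$ and with $v^d\varphi_\gamma(\xi)$ replaced by
\[
\Big(4\sinh\frac\xi2\sinh\frac\eta2\Big)^j\varphi_\gamma(\xi)\,\overline{\varphi}_\gamma(\eta).
\]
Here $\varphi_\gamma$ is formed from the $c$ eigenvalues different from $1$ of $\gamma$ on $\Lambda^{1,0}$, and $\overline\varphi_\gamma$ has the conjugate Taylor coefficients. By \eqref{eq-product}, this term contributes
\[
\frac j{24}+\frac{c+T_2-T_1^2}8+\frac{T_1^2}4-\frac n{24}=\frac c{12}+\frac{T_2+T_1^2}8\ \ge\ \frac c{12}
\]
to $\kappa_j$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
In both cases $X$ and $M$ have the same dimension $m$, by Theorem \ref{thm-heat}. In case (2), Theorem \ref{thm-inequalities} applied to $M$ gives $\kappa_j(X)=\kappa_j(M)=0$ for $0\le j<n$. Applied to $X$, it then shows that $X_\sing=\emptyset$.

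In case (1), let $\lambda$ be the Einstein constant of $M$. Suppose that $X_\sing$ is non-empty, of dimension $d$ and codimension $c$. We have $F_i(X)=F_i(M)=F_i^\reg(M)$ for all $i$. If $c$ is odd, then $F_d^\reg=0$ for both spaces, whereas \eqref{eq-singular} is non-zero. So $c$ is even. The eigenvalues of each $\gamma^\perp$ in \eqref{eq-singular} then form $c/2$ pairs $\mu_l,\bar\mu_l$, and
\begin{equation}\label{eq-pairs}
\varphi_\gamma=\prod_{l=1}^{c/2}\big(1+x_lv^2\big),\qquad x_l=\frac1{|1-\mu_l|^2}\ge\frac14.
\end{equation}

Suppose that $c=2$. By Example \ref{ex-patodi}, $F_d^\reg(M)-F_d^\reg(X)$ is a multiple of $v^d(1+\frac16v^2)$. This difference equals \eqref{eq-singular}, which contradicts $x_1\ge\frac14$.

Hence $c\ge4$. Comparing $F_m$ and $F_{m-2}$, we find that $X$ and $M$ have the same volume and the same total scalar curvature. Suppose that $c=4$. Apply the linear form $-\frac53w_0+6w_1+60w_2$ of \eqref{eq-quadratic} to the three coefficients of $v^{-d}F_d$, viewed as a polynomial in $v^2$. On the product \eqref{eq-pairs}, this form takes the value
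\[
-\tfrac53+6(x_1+x_2)+60x_1x_2>0.
\]
Thus $\int_XS^2<\int_MS^2$. Since $M$ has constant scalar curvature, this violates the Cauchy--Schwarz inequality on $X$.

Therefore $c\ge6$. Now $F_{m-4}(X)=F_{m-4}^\reg(X)$, so by \eqref{eq-quadratic} the integrals of $|\Ric|^2$ over $X$ and $M$ agree as well. It follows that
\[
\int_X|\Ric-\lambda g|^2=\int_M|\Ric-\lambda g|^2=0.
\]
So $X$ and $M$ both satisfy $(E_\lambda)$, and $\delta_i(X)=\delta_i(M)=0$ for $0\le i<m$. By Theorem \ref{thm-inequalities}, $X_\sing=\emptyset$, a contradiction.
\end{proof}

\begin{thebibliography}{DGGW08}

\bibitem[AG20]{AG20} J.~A. \'Alvarez L\'opez and P.~B. Gilkey, \emph{Derived heat trace asymptotics for the de Rham and Dolbeault complexes}, arXiv:2010.01146.

\bibitem[BGS88]{BGS88} J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles II}, Comm. Math. Phys. \textbf{115} (1988), 79--126.

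\bibitem[Don75]{Don75} H. Donnelly, \emph{Heat equation and the volume of tubes}, Invent. Math. \textbf{29} (1975), 239--243.

\bibitem[Don76]{Don76} H. Donnelly, \emph{Spectrum and the fixed point sets of isometries I}, Math. Ann. \textbf{224} (1976), 161--170.

\bibitem[DGGW08]{DGGW08} E.~B. Dryden, C.~S. Gordon, S.~J. Greenwald and D.~L. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. \textbf{56} (2008), 205--238; erratum (2017).

\bibitem[Get86]{Get86} E. Getzler, \emph{A short proof of the local Atiyah--Singer index theorem}, Topology \textbf{25} (1986), 111--117.

\bibitem[Gil75]{Gil75} P.~B. Gilkey, \emph{The spectral geometry of a Riemannian manifold}, J. Differential Geom. \textbf{10} (1975), 601--618.

\bibitem[Gil95]{Gil95} P.~B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

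\bibitem[G+21]{Part1} K. Gittins, C. Gordon, M. Khalile, I. Membrillo Solis, M. Sandoval and E. Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 1}, arXiv:2106.07882.

\bibitem[G+23]{Part2} K. Gittins, C. Gordon, I. Membrillo Solis, J.~P. Rossetti, M. Sandoval and E. Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 2}, arXiv:2311.00337.

\bibitem[GR03]{GR03} C.~S. Gordon and J.~P. Rossetti, \emph{Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal}, Ann. Inst. Fourier \textbf{53} (2003), 2297--2314; erratum (2021).

\bibitem[Ham82]{Ham82} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[LW90]{LW90} A.~S. Libgober and J.~W. Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

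\bibitem[M\"ul26]{Mul26} N. M\"uller, \emph{Characterising ball quotients through their (higher) Chern numbers}, arXiv:2602.05509.

\bibitem[Pat70]{Pat70} V.~K. Patodi, \emph{Curvature and the fundamental solution of the heat operator}, J. Indian Math. Soc. \textbf{34} (1970), 269--285.

\bibitem[Pat71]{Pat71} V.~K. Patodi, \emph{Curvature and the eigenforms of the Laplace operator}, J. Differential Geom. \textbf{5} (1971), 233--249.

\bibitem[Sal96]{Sal96} S.~M. Salamon, \emph{On the cohomology of K\"ahler and hyper-K\"ahler manifolds}, Topology \textbf{35} (1996), 137--155.

\bibitem[Sut10]{Sut10} C.~J. Sutton, \emph{Equivariant isospectrality and Sunada's method}, Arch. Math. \textbf{95} (2010), 75--85.

\end{thebibliography}

\end{document}
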